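\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}{Notation}[section]
\newtheorem{question}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{Sorting from Noisy Comparisons in $O(n\log n)$ Time\\ at Every Noise Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $n$ items has a hidden order. Each pair is compared with probability $p$, and each comparison is correct independently with an unknown probability of at least $\frac12+\gamma$. Comparisons cannot be repeated. The noisy sorting problem is to place the items close to their true ranks. For $p=1$, an algorithm of Geissmann, Leucci, Liu and Penna does this optimally in time $O(n\log n)$, but needs error probability below $\frac14$. Mao, Weed and Rigollet showed that the optimal expected total error is of order $\min\{\kappa n,n^2\}$, where $\kappa=1/(p\gamma^2)$. Their efficient algorithm, however, needs equal error probabilities and loses logarithmic factors. We give an algorithm that runs in time $\kappa^{O(1)}n\log n$ and attains the optimal total error for all $p$ and $\gamma$. When these are fixed, its maximum error is the optimal $O(\log n)$ as well.
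\end{abstract}

\section{Introduction}
Sorting with unreliable comparisons is well understood when a comparison can be repeated with an independent outcome \cite{FRPU}. When a pair always gives the same answer, the order cannot be recovered exactly. The aim is then to put every item near its correct position.

The standard model for this situation is due to Braverman and Mossel \cite{BM}. We use the version with missing comparisons from \cite{MWR}, and denote it by $\NS(V,p,\gamma)$. A set $V$ of $n$ items has a hidden ranking $r:V\to[n]$. Independently for each pair there is an outcome $Y_{uv}=-Y_{vu}\in\{-1,0,1\}$, where $0$ means that the pair was not compared. If $r(u)>r(v)$, we say that $u$ is above $v$, and then
\[
\pr(Y_{uv}=y)=\mu(y)(1+\beta_{uv}y),\qquad \mu(\pm1)=\tfrac p2,\quad \mu(0)=1-p .
\]
The numbers $\beta_{uv}\in[2\gamma,1]$ are arbitrary and unknown. We call $\kappa=1/(p\gamma^2)\ge4$ the \emph{scale} of the instance. The \emph{dislocation} of $u$ in an ordering $\pi:V\to[n]$ is $|\pi(u)-r(u)|$. The total dislocation is within a factor of $2$ of the number of inverted pairs \cite{DG}.

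For $p=1$ and fixed $\gamma$, Braverman and Mossel achieve maximum dislocation $O(\log n)$ and total dislocation $O(n)$ in time $n^{O(\gamma^{-4})}$. Geissmann, Leucci, Liu and Penna \cite{GLLP25} achieve these bounds in time $O(n\log n)$ when the error probability is below $\frac14$, and they show that all three bounds are optimal. This leaves open the error probabilities in $[\frac14,\frac12)$. For general $p$, and for $\gamma$ bounded away from $\frac12$, Mao, Weed and Rigollet \cite{MWR} prove that the minimax expected total dislocation is of order $\min\{\kappa n,n^2\}$. Their optimal estimator is not efficient. Their efficient algorithm is analyzed for equal $\beta_{uv}$ and sampling with replacement, and it loses logarithmic factors. This leaves open whether the minimax rate can be attained in polynomial time. We settle both problems with one algorithm.

We take our plan from the hidden clique algorithm of Dekel, Gurel-Gurevich and Peres \cite{DGP}. That algorithm classifies vertices by thresholding their degrees into a random subset. The edges that it has not examined form a fresh instance of the same model, so the step can be iterated. The sizes of the instances decrease geometrically, so the largest one determines the running time. We do the same with comparisons in place of edges.

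The algorithm first splits the input into copies, each of which is a fresh instance given the earlier ones. It then has two phases. In the first phase it draws sets $V=V_0\supset V_1\supset\cdots$, each a random half of the previous one, and orders them starting from the smallest. An item of $V_i$ is placed by thresholding its score against blocks of $V_{i+1}$. This increases the dislocation by a constant factor, which is removed by a few \emph{halving steps}. A halving step re-ranks the items inside short windows of the current ordering. The second phase repeats the halving step on $V$, with windows that shrink to length $O(\kappa)$.

The main difficulty is to rank a window. When the $\beta_{uv}$ are unequal, the expected number of wins need not increase with rank. Moreover, a fraction of order $\gamma$ of misplaced items in a block can reverse a score against that block. We handle this by predicting each comparison before reading it. Since the comparison is still fresh, a wrong prediction has positive expected regret, whatever $\beta_{uv}$ is. A convex potential keeps the regret small, and each round of predictions reduces the number of misplaced items by a factor that improves with the window length.

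\begin{theorem}\label{main}
For every $\eta>0$ there are a constant $C$ and a randomized algorithm with the following guarantees. Given $p$, $\gamma$ and an instance of $\NS(V,p,\gamma)$ with $n\ge2$ items, it reads at most $C\kappa^{1+\eta}n\log n$ outcomes, runs in expected time $\kappa^Cn\log n$, and returns an ordering $\hat\pi$ with
\[
\E\sum_{u\in V}|\hat\pi(u)-r(u)|\le C\kappa n,\qquad
\pr\Big(\max_{u\in V}|\hat\pi(u)-r(u)|>C\kappa^{1+\eta}\log n\Big)\le n^{-3}.
\]
\end{theorem}
If $\kappa>n$, every ordering has total dislocation at most $n^2=\min\{\kappa n,n^2\}$. The minimax rate is therefore attained in time polynomial in $n$ for all $p$ and $\gamma$. In Sec.~\ref{refine} we show that for fixed $p$ and $\gamma$ the bound on the total dislocation also holds with high probability.

\subsection{Related Work}
Klein, Penninger, Sohler and Woodruff \cite{KPSW} gave a quadratic time algorithm for small error probabilities. Optimal dislocation in time $O(n\log n)$ was first obtained in \cite{GLLP19}, also for small error probabilities. The outline of our first phase is that of \cite{GLLP19,GLLP25}: double a random sample, insert by noisy binary search, and correct inside windows. The search is that of \cite{FRPU}. Sample splitting was applied to noisy sorting in \cite{MWR}. A different way of making copies of a random input is used in the reductions of \cite{BBH}.

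Our window subroutine draws on online learning. Hazan, Kale and Shalev-Shwartz \cite{HKS} use semidefinite relaxations to predict comparisons. Regret on many subsets of the rounds at once is the subject of sleeping experts \cite{BlM}. Potentials that average over a random future appear in \cite{CS,RSS}. We bound our potential using Grothendieck's inequality, as in \cite{GV}, together with a discrepancy estimate in the style of \cite{FO}. The new ingredients are the copies of Lemma~\ref{copies} and a potential that charges only for the items that are currently misplaced. This potential is what gives the exact rate.

\section{Proof of Theorem \ref{main}}
\begin{notation}
Fix an integer $k\ge\max\{6,1/\eta\}$. The letter $C$ denotes constants that depend only on $k$. We write $z_+=\max\{z,0\}$ and $Y_{uu}=0$. Running times assume unit cost arithmetic and random numbers.
\end{notation}
\begin{notation}
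When an instance is restricted to a subset of the items, ranks are taken within that subset. For an ordering $\pi$ of a set with ranking $r$, let
\[
\Phi_D(\pi)=\sum_u\big(|\pi(u)-r(u)|-D\big)_+ .
\]
\end{notation}
We will use repeatedly that $|\E Y_{uv}|\le p$, that $\E Y_{uv}^2=p$, and that $\E Y_{uv}\ge2p\gamma$ when $u$ is above $v$. The standard inequalities we need are stated in Appendix~\ref{conc}.

\subsection{Correctness of the algorithm}
We first construct the copies, then the window subroutine, and then the two phases.

\subsubsection{Making fresh copies}
\begin{lemma}\label{copies}
Let $\alpha_1,\dots,\alpha_h>0$ have sum at most $1$. From an instance $Y$ of $\NS(V,p,\gamma)$ we can generate $Y^1,\dots,Y^h$ with the following property. Conditioned on $Y^1,\dots,Y^{i-1}$, the array $Y^i$ is an instance of $\NS(V,p,\alpha_i\gamma/2)$ with the same ranking. After $O(h)$ preprocessing, an entry of a copy costs at most one reading of $Y$ and $O(1)$ expected time.
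\end{lemma}
\begin{proof}
Independently for each pair, select the index $i$ with probability $\alpha_i$, and no index with the remaining probability. Give the outcome of the pair to the selected copy, and give independent samples of $\mu$ to all other copies. These choices are made on demand and stored in a hash table. If $u$ is above $v$, then
\[
\pr(Y^1_{uv}=y_1,\dots,Y^i_{uv}=y_i)=\Big(1+\beta_{uv}\sum_{j\le i}\alpha_jy_j\Big)\prod_{j\le i}\mu(y_j).
\]
Hence the conditional law of $Y^i_{uv}$ is $\mu(y)(1+\beta'y)$, where
\[
\beta'=\frac{\beta_{uv}\alpha_i}{1+\beta_{uv}\sum_{j<i}\alpha_jy_j}\ge\alpha_i\gamma .
\]
Different pairs remain independent under the conditioning.
\end{proof}
We call $\alpha_i$ the \emph{weight} of the copy. Its scale is $4\kappa/\alpha_i^2$.

\subsubsection{Ranking a window}
Consider an instance on a set $W$ of $m\ge\kappa$ items, with ranking $\rho:W\to[m]$. Put
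\[
L=m/\kappa,\qquad d=pm,\qquad \lambda=\sqrt d\,L^{1/4},
\]
so that $d\ge L\ge1$ and $p\gamma m=\sqrt{dL}$. Let $q=1000(11^{4k}+1)$. The \emph{true label} of $u$ is $\ell^*(u)=\lceil q\rho(u)/m\rceil$. Given a labeling $\ell:W\to[q]$ and an integer $g\ge1$, we call $u$ \emph{$g$-misplaced} if $|\ell(u)-\ell^*(u)|>g$.

\begin{definition}\label{potential}
Fix $\ell$ and $g$. Let $H(i,j)=1$ if $i-j>2g$, and $H(i,j)=0$ otherwise. A \emph{test} consists of arrays $S,S'\in[-1,1]^{W\times[q]}$ and vectors $\bx_u,\by_u\in\mathbb{R}^{2m+q}$ of norm at most $\sqrt q$, for $u\in W$, such that all the numbers
\[
X_{uv}=H(\ell(u),\ell(v))+S(u,\ell(v))+S'(v,\ell(u))+\langle\bx_u,\by_v\rangle
\]
are nonnegative. Its \emph{cost} is $\sum_{u,j}(|S(u,j)|+|S'(u,j)|)+\sum_u(\|\bx_u\|^2+\|\by_u\|^2)$. For a $W\times W$ matrix $Z$, let $\Psi(Z)$ be the maximum of $\sum_{u,v}X_{uv}Z_{uv}-\lambda\cdot\mathrm{cost}$ over all tests.
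\end{definition}
The function $\Psi$ is convex. It is nondecreasing and $(q+3)$-Lipschitz in each entry. It is the value of a bounded semidefinite program in $S$, $S'$ and the Gram matrix of the vectors. The point with $S=S'=\frac12$ and identity Gram matrix satisfies all constraints with constant slack. So $\Psi$ can be computed to inverse polynomial accuracy in polynomial time \cite{GLS}. The following estimate is proved in Appendix~\ref{random}.

\begin{lemma}\label{noise}
Let $\Xi$ have zero diagonal and independent off-diagonal entries with law $\mu$. Then $\E\Psi(\Xi)\le Cm\sqrt d\,L^{-k}$.
\end{lemma}

In the next lemma, $w_{uv}$ should be thought of as a prediction that $u$ is above $v$.

\begin{lemma}\label{predict}
There is an algorithm that runs in time $m^{C}$ and goes over the pairs one at a time. For each pair it chooses $w_{uv},w_{vu}\ge0$ with $w_{uv}+w_{vu}=1$ before reading $Y_{uv}$. The matrix $Z_{uv}=w_{vu}Y_{uv}$, with zero diagonal, satisfies $\E\Psi(Z)\le Cm\sqrt d\,L^{-k}$.
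\end{lemma}
\begin{proof}
Let $Z^t$ agree with $Z$ on both entries of each of the first $t$ pairs, and be zero elsewhere. Let $\Xi^t$ agree with $\Xi$ on the remaining pairs, and be zero elsewhere. Define $\Psi_t(A)=\E\Psi(A+\Xi^t)$ for fixed matrices $A$. Suppose that the $t$-th pair is $\{u,v\}$. Let $h(a,b)$ be the value of $\Psi_t$ at $Z^{t-1}$ with $a$ placed in entry $(u,v)$ and $b$ in entry $(v,u)$. If $w_{vu}=s$, then $\Psi_t(Z^t)$ equals $h(s,s-1)$, $h(-s,1-s)$ or $h(0,0)$, according as $Y_{uv}$ is $1$, $-1$ or $0$. The algorithm chooses $s\in[0,1]$ to minimize
\[
M(s)=\max\{h(s,s-1),\,h(-s,1-s)\}.
\]
By searching a grid and estimating $\Psi_t$ by sampling, it can do this in time $m^C$ with expected additive error at most $m^{-k-2}$.

Since $h$ is nondecreasing, $h(s,s-1)-h(-s,1-s)$ is nonpositive at $s=0$ and nonnegative at $s=1$. So it vanishes at some $s_0$. There $M$ is the average of its two terms, and convexity gives
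\[
\min_s M(s)\le s_0\,\frac{h(1,0)+h(-1,0)}2+(1-s_0)\,\frac{h(0,1)+h(0,-1)}2 .
\]
Let $\xi,\xi'$ be independent with law $\mu$. It follows from this bound and Jensen's inequality that
\[
(1-p)h(0,0)+p\min_sM(s)\le s_0\E h(\xi,0)+(1-s_0)\E h(0,\xi')\le\E h(\xi,\xi')=\Psi_{t-1}(Z^{t-1}).
\]
The outcome $Y_{uv}$ is independent of the past and is nonzero with probability $p$. Therefore $\E\Psi_t(Z^t)\le\E\Psi_{t-1}(Z^{t-1})+m^{-k-2}$. Summing over the pairs gives $\E\Psi(Z)\le\E\Psi(\Xi)+m^{-k}$, and Lemma~\ref{noise} completes the proof.
\end{proof}

\begin{lemma}\label{relabel}
Let $\ell$ be a fixed labeling with $b$ items that are $g$-misplaced. In time $m^C$, without knowing $b$, we can compute a labeling $\ell'$ whose number $b'$ of $11g$-misplaced items satisfies
\[
\E b'\le CL^{-1/4}b+CmL^{-k}.
\]
\end{lemma}
\begin{proof}
Run the algorithm of Lemma~\ref{predict}. Set $a(u)=1+\sum_{v\ne u}w_{uv}$ and $\ell'(u)=\lceil qa(u)/m\rceil$.

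For the analysis, let $\ell^\circ(u)=\ell^*(u)$ if $u$ is $g$-misplaced, and $\ell^\circ(u)=\ell(u)$ otherwise. Let $X^*_{uv}=H(\ell^\circ(u),\ell^\circ(v))$. Since $|\ell^\circ-\ell^*|\le g$, the equality $X^*_{uv}=1$ implies that $u$ is above $v$. This equality holds whenever $\ell^*(u)-\ell^*(v)>4g$. The matrix $X^*$ comes from the test
\begin{align*}
S(u,j)&=H(\ell^\circ(u),j)-H(\ell(u),j), & \bx_u&=\textstyle\sum_jS(u,j)\mathbf e_j,\\
S'(v,i)&=H(i,\ell^\circ(v))-H(i,\ell(v)), & \by_v&=\mathbf e_{\ell^\circ(v)}-\mathbf e_{\ell(v)},
\end{align*}
where the $\mathbf e_j$ are the standard basis vectors. Only misplaced items contribute to its cost, which is thus at most $4qb$.

Let $F=\sum_{u\ne v}X^*_{uv}w_{vu}$. Since $w_{vu}$ is independent of $Y_{uv}$,
\[
2p\gamma\,\E F\le\E\sum_{u,v}X^*_{uv}Z_{uv}\le\E\Psi(Z)+4q\lambda b\le Cm\sqrt d\,L^{-k}+4q\lambda b .
\]
For a given $u$, at most $2(4g+1)m/q$ other items $v$ satisfy $|\ell^*(u)-\ell^*(v)|\le4g$. Consequently $|a(u)-\rho(u)|\le(8g+2)m/q+F_u$, where $F_u$ is the sum of the terms of $F$ that involve $u$. If $F_u\le m/q$, then $|\ell'(u)-\ell^*(u)|\le8g+3\le11g$. As $\sum_uF_u=2F$, we get $b'\le2qF/m$. The lemma follows from $p\gamma m=\sqrt{dL}$.
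\end{proof}

\begin{cor}\label{slow}
For any instance with $m$ items, we can compute in time $m^C$ estimates $\hat\rho(u)\in(0,m]$ such that the expected number of items with $|\hat\rho(u)-\rho(u)|>m/1000$ is at most $Cm(\kappa/m)^k$.
\end{cor}
\begin{proof}
Make $4k$ copies of weight $1/(4k)$. If their scale exceeds $m$, the claim is trivial. Otherwise start from any labeling and $g=1$, and apply Lemma~\ref{relabel} once to each copy. At the end $g=11^{4k}$, and the expected number of $g$-misplaced items is at most $Cm(\kappa/m)^k$. Return $\hat\rho(u)=m\ell(u)/q$. If $u$ is not $g$-misplaced, the error is at most $(g+1)m/q=m/1000$.
\end{proof}

For long windows this is too slow. There we rank only small random subsets, and classify all the items by their scores against these subsets.

\begin{lemma}\label{fast}
Let $K=\kappa^{1+1/k}$. For any instance with $m$ items, we can compute in time $m^2\kappa^C$ estimates $\hat\rho(u)\in[0,m]$ such that the number $b$ of items with $|\hat\rho(u)-\rho(u)|>m/100$ satisfies
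\[
\E b\le Cm(\kappa/m)^k,\qquad\text{and}\qquad \E b\le10m\,\mathrm e^{-m/(CK)}\ \text{ if }m\ge CK .
\]
\end{lemma}
\begin{proof}
Let $\varepsilon=1/1000$ and $m_0=\lceil C_0\kappa^{1+1/(2k)}\rceil$, with $C_0$ a large constant. If $m<4C_0K/\varepsilon$, use Cor.~\ref{slow}. Otherwise draw $t=\lfloor\varepsilon m/m_0\rfloor$ disjoint sets $Q_1,\dots,Q_t$ of size $m_0$ uniformly at random. In trial $i$, apply Cor.~\ref{slow} to $Q_i$. For $j\in[250]$, let $B_j$ consist of the items of $Q_i$ whose estimate divided by $m_0$ lies in $(4(j-1)\varepsilon,4j\varepsilon]$. The trial gives each $u\in W$ the value
\[
4\varepsilon m\cdot\Big|\Big\{j:\sum_{v\in B_j}Y_{uv}>0\Big\}\Big| .
\]
We take $\hat\rho(u)$ to be a median of the $t$ values. The running time is $t(m_0^C+O(mm_0))\le m^2\kappa^C$.

Fix $u$. Condition on the earlier sets, on the computations inside them, and on the outcomes between them and $u$. When $u\notin Q_i$, the pairs inside $Q_i$ and the pairs between $u$ and $Q_i$ are unexposed. Let $\varphi$ be the fraction of $Q_i$ that is below $u$. We bound three sources of error, each by probability $1/30$.

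First, at most $\varepsilon m$ items were used by earlier sets, so $\E\varphi$ is within $2\varepsilon$ of $\rho(u)/m$. Its variance is at most $1/m_0$. By Chebyshev's inequality, $|\varphi-\rho(u)/m|\le3\varepsilon$ except with probability $1/30$.

Second, call an item of $Q_i$ \emph{good} if its estimate is within $\varepsilon m_0$ of its rank in $Q_i$. We have $(\kappa/m_0)^k\le C_0^{-k}\kappa^{-1/2}\le C_0^{-k}\gamma$. By Markov's inequality, except with probability $1/30$ at most $\gamma\varepsilon m_0$ items are not good. In that case each $B_j$ contains at least $2\varepsilon m_0-1-\gamma\varepsilon m_0\ge\varepsilon m_0$ good items.

Third, suppose that $u\notin Q_i$ and that the second error did not occur. If $(4j+1)\varepsilon\le\varphi$, then all good items of $B_j$ are below $u$. The score of $u$ against $B_j$ then has mean at least $2p\gamma\varepsilon m_0-p\gamma\varepsilon m_0$ and variance at most $pm_0$. So it is positive except with probability $\kappa/(\varepsilon^2m_0)$. In the same way it is negative when $(4j-5)\varepsilon\ge\varphi$. Except with probability $1/30$ all these signs are right, and then the value of the trial is within $5\varepsilon m$ of $\varphi m$.

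Thus the conditional probability that $u\notin Q_i$ and trial $i$ errs by more than $8\varepsilon m$ is at most $1/10$. At most one $Q_i$ contains $u$. Hence the median errs by more than $m/100$ with probability at most $2^t10^{1-t/2}\le10\mathrm e^{-t/3}$. Both bounds follow, because $t\ge m/(CK)$ and $t\ge\sqrt{m/\kappa}/C$ in the present range of $m$.
\end{proof}

We can now describe the halving step.

\begin{lemma}\label{halve}
Consider an instance with $N$ items, a fixed ordering $\pi$, and an integer $D\ge8$. With $O(ND)$ readings and in time $ND\kappa^C$, we can compute an ordering $\pi'$ with $\max_u|\pi'(u)-\pi(u)|\le10D$ and
\[
\Phi_{D/2}(\pi')\le16\,\Phi_D(\pi)+18Db .
\]
Here $b$ is a nonnegative random integer with $\E b\le CN(\kappa/D)^k$. If $D\ge CK$, then also $\E b\le90N\mathrm e^{-D/(CK)}$.
\end{lemma}
\begin{proof}
If $N\le D/2$, return $\pi$. Otherwise cut the positions into intervals $I$ of length $D$, the last one possibly shorter. Let $W_I$ be the set of items whose position is within $4D$ of $I$. Then $D/2\le|W_I|\le9D$, and each item is in at most $9$ windows. Apply Lemma~\ref{fast} to each window, and round the estimates to the nearest integer in $[1,|W_I|]$. For $u$ with $\pi(u)\in I$, let $a(u)$ be this integer plus the number of positions before the window. Let $\pi'$ order the items by $a$, using counting sort.

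Let $e(u)\le9D$ be the error of the rounded estimate of the rank of $u$ in $W_I$, and let $b=|\{u:e(u)>D/4\}|$. Since $9D/100+1\le D/4$, the bounds on $\E b$ follow from Lemma~\ref{fast}.

Call a pair \emph{long} if $\pi$ inverts it and its positions differ by more than $4D$. If $u$ is in $c(u)$ long pairs, then $|a(u)-r(u)|\le e(u)+c(u)$. Consider a long pair with $\pi(u)<\pi(v)$. We have
\[
(r(u)-\pi(u))+(\pi(v)-r(v))>\pi(v)-\pi(u)>4D .
\]
Charge the pair to the item that contributes the larger term on the left. An item of dislocation $\delta$ is charged only if $\delta>2D$, and only by partners on one side of it at distance less than $2\delta$. It therefore receives at most $2\delta\le4(\delta-D)$ charges. So $\sum_uc(u)\le8\Phi_D(\pi)$, and
\[
\sum_u\big(|a(u)-r(u)|-D/4\big)_+\le8\Phi_D(\pi)+9Db .
\]
For convex $\psi$, the ordering $\pi'$ minimizes $\sum_u\psi(\sigma(u)-a(u))$ over all orderings $\sigma$, since exchanging an out-of-order pair does not increase the sum. Take $\psi(z)=(|z|-D/4)_+$ and $\sigma=r$. The triangle inequality then bounds $\Phi_{D/2}(\pi')$ by twice the last display. Next take $\psi(z)=(|z|-5D)_+$ and $\sigma=\pi$. As $|a-\pi|\le5D$, we get $|\pi'-a|\le5D$, and so $|\pi'-\pi|\le10D$.
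\end{proof}

\subsubsection{The first phase}
\begin{lemma}\label{insert}
Consider an instance on a set $U$ of at most $n$ items, and an integer $D\ge C\kappa\ln n$. Let $R\subseteq U$ be a fixed set that contains at least $20D$ of any $80D$ items of consecutive ranks. Suppose we are given a fixed ordering of $R$ with maximum dislocation at most $D$. Then in time $O(|U|D)$ we can compute an ordering of $U$ that has maximum dislocation at most $80D$, except with probability $7n^{-8}$.
\end{lemma}
\begin{proof}
Cut the ordering of $R$ into blocks $B_1,B_2,\dots$ of length $D$, discarding a final shorter block. Fix $u\in U$, and let $\nu(u)$ be the number of items of $R$ below $u$. The block $B_j$ is entirely below $u$ if $j\le\nu(u)/D-1$, and entirely above $u$ if $j>\nu(u)/D+2$. At most three blocks satisfy neither condition. So at least four of the seven residue classes of $j$ modulo $7$ contain no such block. We search for $u$ in each class separately, and analyze only these classes.

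To compare $u$ with a block, take the sign of its score against $\lceil25\kappa\rceil$ items of the block not yet used for $u$. By Chebyshev's inequality, the answer is wrong with probability at most $1/100$, conditioned on all earlier answers.

Build a balanced binary search tree on the gaps between the blocks of the class, and attach an infinite path below each leaf. In each step, compare $u$ with the blocks that bound the interval of the current node. Move up if $u$ appears to be outside the interval. Otherwise move down, comparing with the middle block at an internal node. Consider the distance to the correct leaf, counted as negative on the path below that leaf. It starts at most $\log_2n+1$. It decreases by $1$ in a step with no wrong answer, and increases by at most $1$ in any other step. Make $T=\lceil100\ln n\rceil$ steps. The assumption on $D$ ensures that no block is exhausted. Except with probability $\mathrm e^{-2(0.22)^2T}\le n^{-9}$, at most $T/4$ steps contain a wrong answer, and then the walk ends below the correct leaf.

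For each class, multiply by $7$ the number of its blocks that lie before the final interval. Let $\hat\jmath(u)$ be the median of the seven results. Except with probability $7n^{-8}$, we have $|\hat\jmath(u)-\nu(u)/D|\le9$ for all $u$. Order $U$ by $\hat\jmath$. An inverted pair $u,v$ then has $|\nu(u)-\nu(v)|\le18D$, so its ranks in $U$ differ by less than $80D$. This bounds every dislocation by $80D$.
\end{proof}

Let $V_0=V$, and let $V_{i+1}$ be a uniformly random subset of $V_i$ of size $\lceil|V_i|/2\rceil$. Reserve for stage $i$ fourteen copies of weight $1/(56(i+1)^2)$. Their scale is $\kappa_i=112^2(i+1)^4\kappa$. Let $D_i$ be the least power of $2$ that is at least $A\kappa_i^{1+1/k}\ln n$, where $A$ is a large constant. Note that $D_i\le D_{i+1}\le2^6D_i$.

Order arbitrarily the first set $V_{i^*}$ that has $|V_{i^*}|\le D_{i^*}$. Then run the stages $i=i^*-1,\dots,0$. Stage $i$ applies Lemma~\ref{insert} with $U=V_i$, $R=V_{i+1}$ and $D=D_{i+1}$. It then makes thirteen halving steps on $V_i$, with $D=2^{13}D_i,\dots,2D_i$. Each of these fourteen operations uses its own copy.

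\begin{lemma}\label{first}
Except with probability $n^{-3}$, the first phase orders $V$ with maximum dislocation at most $D_0$.
\end{lemma}
\begin{proof}
We may assume that $n>D_0$, so $n$ is large. We show by downward induction that $V_i$ is ordered with maximum dislocation at most $D_i$. This holds for $i=i^*$.

By Hoeffding's inequality, $V_{i+1}$ violates the condition on $R$ in Lemma~\ref{insert} with probability at most $n\mathrm e^{-10D_{i+1}}$. By Lemma~\ref{copies}, each operation sees a fresh instance given everything computed before it. The insertion therefore gives maximum dislocation at most $80D_{i+1}\le2^{13}D_i$, except with probability $7n^{-8}$. In each halving step we have $b=0$, except with probability $90n^{1-A/C}$. In that case $\Phi_D(\pi)=0$ implies $\Phi_{D/2}(\pi')=0$, which completes the induction. There are at most $\log_2n+1$ stages, and a union bound proves the lemma for large $A$.
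\end{proof}

\subsubsection{The second phase}
Let $D_*$ be the least power of $2$ that is at least $\kappa$, and write $D_0=2^JD_*$. Starting from the output of the first phase, make halving steps on $V$ with $D=2^jD_*$ for $j=J,\dots,1$. Step $j$ uses a copy of weight $1/(8m_j^2)$, where $m_j=\min\{j,J+1-j\}$. The scale of this copy is $256m_j^4\kappa$. The weights in each phase sum to at most $\pi^2/24<\frac12$, so Lemma~\ref{copies} supplies all the copies of both phases. The final ordering is $\hat\pi$.

\begin{lemma}\label{second}
Conditioned on any successful run of the first phase, $\hat\pi$ has maximum dislocation at most $21D_0$ and expected total dislocation at most $C\kappa n$.
\end{lemma}
\begin{proof}
The steps move each item by at most $10\sum_j2^jD_*\le20D_0$ in total, which proves the first claim. Let $b_j$ be the variable $b$ of step $j$. The initial ordering has $\Phi_{D_0}=0$, so Lemma~\ref{halve} gives
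\begin{equation}\label{total}
\sum_u|\hat\pi(u)-r(u)|\le nD_*+\Phi_{D_*}(\hat\pi)\le nD_*+18D_*\sum_{j=1}^J16^{j-1}2^jb_j .
\end{equation}
Conditioned on all earlier steps, $\E b_j\le Cnj^{4k}2^{-jk}$. Since $k\ge6$, the series $\sum_jj^{4k}2^{(5-k)j}$ converges. Finally, $D_*\le2\kappa$.
\end{proof}

\subsection{Bounding the failure probability and the running time}
We have $D_0\le C\kappa^{1+\eta}\log n$. Lemmas \ref{first} and \ref{second} thus give the bound on the maximum dislocation with failure probability $n^{-3}$. A failure of the first phase adds at most $n^2\cdot n^{-3}$ to the expected total dislocation.

Stage $i$ of the first phase works on at most $2^{1-i}n$ items. It makes $O(2^{-i}nD_i)$ readings and takes time $2^{-i}nD_i\kappa_i^C$. Both $D_i/D_0$ and $\kappa_i/\kappa$ are bounded by polynomials in $i$. So the phase makes $O(nD_0)$ readings and takes time $nD_0\kappa^C$.

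Step $j$ of the second phase makes $O(2^{j-J}nD_0)$ readings. It takes time at most $2^{j-J}nD_0(256(J+1-j)^4\kappa)^C$. Summing over $j$ gives the same bounds as for the first phase. This proves Theorem~\ref{main}. \qed

\section{Refinements}\label{refine}
\subsection{Total dislocation with high probability}
For fixed parameters, the bound on the expectation can be replaced by a bound that holds with high probability. With $p=1$, this extends the guarantees of \cite{GLLP25} to every error probability below $\frac12$.

\begin{theorem}
Fix $p>0$ and $\gamma>0$. The algorithm runs in expected time $O(n\log n)$. With probability $1-O(n^{-3})$, its output has maximum dislocation $O(\log n)$ and total dislocation $O(n)$.
\end{theorem}
\begin{proof}
Only the total dislocation remains to be bounded. Condition on everything before step $j$ of the second phase. Then $b_j$ is a sum of at most $n$ terms in $[0,D_0]$, one for each interval $I$. Intervals whose indices are congruent modulo $9$ have disjoint windows, so their terms are independent. By Hoeffding's inequality, $b_j$ exceeds its conditional expectation by more than $9n^{2/3}$ with probability at most $9\exp(-2n^{1/3}/D_0^2)$. Now $D_0=O(\log n)$ and $32^J\le D_0^5$. Hence, except with probability $O(n^{-3})$, these deviations add only $o(n)$ to the right side of \eqref{total}.
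\end{proof}

\section{Discussion}
The total dislocation in Theorem~\ref{main} is optimal in $n$, $p$ and $\gamma$ together. The running time and the maximum dislocation are optimal in $n$, but we do not claim that they are optimal in $\kappa$. The exponent of $\kappa$ in the running time is large, and so are the constants. The algorithm needs to know $p$ and $\gamma$. Unlike the algorithm of \cite{BM}, it does not compute an ordering that agrees with the largest possible number of comparisons.

The proofs use the independence of the outcomes. They do not cover an adversary who sees all the errors and then corrects some of them, and it would be interesting to handle that model. It is also natural to ask for the best dependence on $\kappa$ in all three measures at once.

\begin{question}
Can maximum dislocation $O(\kappa\log n)$ and expected total dislocation $O(\kappa n)$ be achieved in time $O(\kappa n\log n)$?
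\end{question}

\appendix
\section{Standard inequalities}\label{conc}
\begin{theorem}[Hoeffding \cite{Hoe}]
Let $S$ be a sum of $t$ variables in $[0,1]$ that are independent, or are sampled without replacement from a finite list. For $z>0$, each of $\pr(S\ge\E S+z)$ and $\pr(S\le\E S-z)$ is at most $\mathrm e^{-2z^2/t}$.
\end{theorem}
We also use the following fact. If each of $t$ events has probability at most $\theta$ conditioned on the preceding ones, then the number that occur is stochastically dominated by a binomial variable with parameters $t$ and $\theta$.

\begin{theorem}[Grothendieck; see \cite{Kri}]\label{groth}
For every real matrix $A$ and all vectors $\bx_u,\by_v$ of norm at most $1$,
\[
\sum_{u,v}A_{uv}\langle\bx_u,\by_v\rangle\le2\max_{\sigma_u,\tau_v\in\{\pm1\}}\sum_{u,v}A_{uv}\sigma_u\tau_v .
\]
\end{theorem}

\section{The potential of a random matrix}\label{random}
Here we prove Lemma~\ref{noise}. A variable $\xi$ with law $\mu$ satisfies
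\begin{equation}\label{mgf}
\E\,\mathrm e^{\theta\xi}=1+p(\cosh\theta-1)\le\mathrm e^{p\theta^2}\qquad(|\theta|\le1).
\end{equation}
Let $s_*=mL^{-k-1}$ and $\Lambda=2+\ln(m/s_*)$. For $\sigma\in\{-1,0,1\}^W$, let $|\sigma|$ be the size of its support. Define
\[
\Gamma=\max_{\sigma,\tau\ne0}\frac{\sigma^{\mathsf T}\Xi\tau}{\sqrt{(|\sigma|+s_*)(|\tau|+s_*)}} .
\]

\begin{lemma}\label{gamma}
For $z\ge4\Lambda+4$ we have $\pr(\Gamma>z\sqrt d)\le5\mathrm e^{-z/2}$.
\end{lemma}
\begin{proof}
Since $\sum_\sigma(s_*/m)^{|\sigma|}\le\mathrm e^{2s_*}$, at most $\mathrm e^{\Lambda(t+s_*)}$ vectors have $|\sigma|\le t$. By symmetry, and at the cost of a factor of $2$, we consider only pairs with $s=|\sigma|\le t=|\tau|$. Write $\bar s=s+s_*$ and $\bar t=t+s_*$.

Suppose first that $\bar t\le d\bar s$. Apply \eqref{mgf} with $\theta=\sqrt{\bar t/(d\bar s)}$. Since $\theta^2pst\le\bar t$,
\[
\pr\big(\sigma^{\mathsf T}\Xi\tau\ge z\sqrt{d\bar s\bar t}\,\big)\le\mathrm e^{(1-z)\bar t}.
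\]
The union over all such pairs with a given $t$ has probability at most $\mathrm e^{(2\Lambda+1-z)\bar t}\le\mathrm e^{-zt/2}$.

Suppose next that $\bar t>d\bar s$, so that $\sqrt{d\bar s\bar t}>d\bar s$. Then we bound $\sigma^{\mathsf T}\Xi\tau$ by the number $N_\sigma$ of nonzero entries of $\Xi$ in the rows of the support of $\sigma$. We have $\E\,\mathrm e^{N_\sigma}\le\mathrm e^{2ds}$ and $d\ge1$, so $\pr(N_\sigma\ge zd\bar s)\le\mathrm e^{(2-z)\bar s}$. This event does not involve $\tau$. The union over all $\sigma$ with a given $s$ has probability at most $\mathrm e^{(\Lambda+2-z)\bar s}\le\mathrm e^{-zs/2}$.

Summing over the sizes gives at most $4\sum_{t\ge1}\mathrm e^{-zt/2}\le5\mathrm e^{-z/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{noise}]
Drop the constraint $X_{uv}\ge0$ in Definition~\ref{potential}, and maximize the four parts of $X$ separately. The part coming from $H$ has expectation zero. For the others, put $h=4k+5$, and note that every $G\ge0$ satisfies
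\begin{equation}\label{moment}
\E(G-\lambda)_+\le\lambda^{1-h}\,\E G^h=\sqrt d\,L^{-k-1}\,\E(G/\sqrt d)^h .
\end{equation}

The part coming from $S$, minus $\lambda$ times its cost, is at most $\sum_{u,j}(G_{uj}-\lambda)_+$, where $G_{uj}=|\sum_{v:\ell(v)=j}\Xi_{uv}|$. By \eqref{mgf} with $\theta=\pm d^{-1/2}$, we have $\E(G_{uj}/\sqrt d)^h\le C$. By \eqref{moment}, this part contributes at most $Cm\sqrt d\,L^{-k-1}$. The same bound holds for $S'$.

It remains to treat the vectors. Let $J'=\lceil\log_4(m/s_*)\rceil$. For $0\le i<J'$, let $A_i$ be the set of $u$ with $2^{-i-1}<\|\bx_u\|/\sqrt q\le2^{-i}$, and let $A_{J'}$ contain the remaining items. Define $A'_i$ in the same way from the vectors $\by_v$. Applying Theorem~\ref{groth} to each submatrix $A_i\times A'_j$ gives
\[
\sum_{u,v}\Xi_{uv}\langle\bx_u,\by_v\rangle\le2q\Gamma\Big(\sum_i2^{-i}\sqrt{|A_i|+s_*}\Big)\Big(\sum_j2^{-j}\sqrt{|A'_j|+s_*}\Big).
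\]
By Cauchy--Schwarz, the square of the sum over $i$ is at most $(J'+1)(\frac4q\sum_u\|\bx_u\|^2+3s_*)$, and the sum over $j$ is bounded in the same way. Let $P=\sum_u(\|\bx_u\|^2+\|\by_u\|^2)\le2qm$ and $G=4(J'+1)\Gamma$. Then
\[
\sum_{u,v}\Xi_{uv}\langle\bx_u,\by_v\rangle-\lambda P\le G\big(P+\tfrac32qs_*\big)-\lambda P\le\tfrac32qs_*G+2qm(G-\lambda)_+ .
\]
Both $J'+1$ and $\Lambda$ are at most $C\log(2L)$. Lemma~\ref{gamma} therefore gives $\E(G/\sqrt d)^h\le C\log^{2h}(2L)$. By \eqref{moment}, the right side of the last display has expectation at most
\[
Cm\sqrt d\,L^{-k-1}\log^{2h}(2L)\le Cm\sqrt d\,L^{-k}. \qedhere
\]
\end{proof}

\end{document}
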